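\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,braket,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\kb}[1]{[#1]}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\MR}{\texttt{Measure and Resend}}
\newcommand{\R}{\texttt{Reflect}}
\newcommand{\MTWO}{\texttt{MODE-2}}
\newcommand{\MTHREE}{\texttt{MODE-3}}
\newcommand{\pub}{\mathsf{pub}}
\newcommand{\Hs}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Semi-Quantum Key Distribution with Optimal Quantum Noise Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In semi-quantum key distribution (SQKD), one user can only reflect a qubit or measure and resend it in a fixed basis. The best published noise tolerances for qubit protocols of this kind, due to Amer and Krawec, are $17.8\%$ on independent channels and $26.0\%$ on dependent channels, against collective attacks. We determine the exact limits. A key can be distilled if and only if a certain $8\times 8$ matrix of observed statistics has a negative eigenvalue. The resulting thresholds are $1-1/\sqrt2\approx 29.29\%$ and $(\sqrt3-1)/2\approx36.60\%$. They are reached against general attacks by changing only the classical processing of the Amer--Krawec protocol, and no protocol with the same classical user can exceed them. If that user may also prepare and reorder qubits, we show that the threshold on independent channels is exactly $1/3$, which is also the limit for two fully quantum users.
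\end{abstract}

\section{INTRODUCTION}

Quantum key distribution (QKD) lets Alice ($A$) and Bob ($B$) agree on a key that is hidden from a computationally unbounded adversary Eve ($E$). Public classical communication alone cannot do this, so it is natural to ask how much quantum ability the users need. Boyer, Kenigsberg, and Mor \cite{BKM} showed that $B$ may be confined to a single basis, provided that each qubit travels from $A$ to $B$ and back. Such protocols are called \emph{semi-quantum}.

The cost of this restriction is usually measured by the largest error rate $Q$ per pass at which a key can be distilled. Two channels serve as benchmarks. On the \emph{independent} channel the two passes are separate depolarizing channels, so a reflected qubit has error rate $Q_X=2Q(1-Q)$. On the \emph{dependent} channel $Q_X=Q$. Amer and Krawec \cite{AK} reached $17.8\%$ and $26.0\%$ on these channels against collective attacks. We know of no higher published figures for qubits, and of no exact threshold for the model.

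This paper finds the thresholds. Section \ref{sec:protocol} describes our protocol. It uses the states and measurements of the three-basis mode ($\MTHREE$) of \cite{AK}, but the users keep their choices secret. Each picks a raw-key bit at random and accepts a block of iterations with a probability that depends on that bit and on the private data. Section \ref{sec:security} proves a necessary and sufficient condition for a channel to yield a key (Theorem \ref{thm:main}). Sufficiency holds against general attacks, and necessity holds for all protocols, whatever $A$'s quantum abilities. The same section shows that a classical user who can reorder qubits tolerates as much independent depolarizing noise as a quantum user (Theorem \ref{thm:reorder}). Section \ref{sec:eval} evaluates the condition. On a symmetric channel with forward and reverse error rates $Q_F$ and $Q_R$, it gives a key whenever
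\[
1-2Q_X>2Q_FQ_R,
\]
that is, up to $29.29\%$ and $36.60\%$ on the two benchmarks. Section \ref{sec:loss} shows that loss does not lower these two figures.

\subsection{Semi-Quantum Cryptography}

A \emph{basic} classical user, as in \cite{BKM,AK}, applies one of two operations to each qubit:
\begin{enumerate}
\item $\MR$: measure in the $Z$ basis, record the outcome $j$, and return $\ket j$.
\item $\R$: return the qubit untouched.
\end{enumerate}
A \emph{reordering} user, as allowed in \cite{BGKM}, may also prepare fresh $Z$ basis states and return qubits in a different order. Our $B$ is basic unless we say otherwise.

Using mismatched measurements, Krawec \cite{Kmis} showed that the original protocol tolerates $7.9\%$ and $11\%$ on the two benchmarks. The gain in \cite{AK} comes from discarding iterations in which $A$ does not get back the bit she sent, a form of classical advantage distillation (CAD) \cite{Maurer}. Iqbal and Krawec \cite{IKhigh} approach $30\%$ with carriers of unbounded dimension. See \cite{IKsurvey} for a survey.

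We build on several earlier ideas. $B$'s choice of operation carries key material in \cite{Kreflect}, and private settings are combined with local acceptance probabilities in the device-independent protocol of \cite{DIbound}. Reductions from two-way SQKD to one-way protocols appear in \cite{Kentropic,IKhigh}. Our raw-key step is a repetition code with swapped halves, as in \cite{GGK}, and we analyze it by the Chernoff argument of \cite{SLT}. That private noise can help the users is known from \cite{RGK}. Our converse applies the principle that a key requires verified entanglement \cite{CLL}, together with a separability result of \cite{KCKL}. The main work here is to reach the entanglement limit with a user whose operations are not tomographically complete.

\subsection{Practicality of Semi-Quantum Key Distribution}

Our results concern ideal single-qubit devices in the asymptotic limit. The key rates we obtain are positive, but we give no useful lower bound on them, and the blocks we use become very long near the thresholds. The implementation problems of $\MR$ discussed in \cite{AK} apply here too.

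\subsection{Notation}

We write $X,Y,Z$ for the Pauli operators and their bases, $\ket{+}=(\ket0+\ket1)/\sqrt2$, and $\ket{0_Y}=(\ket0+i\ket1)/\sqrt2$. For any vector, $\kb\psi=\ket\psi\bra\psi$, and $\ket{\bar\psi}$ is the complex conjugate in the $Z$ basis. Shannon and von Neumann entropies are $H$ and $S$, in bits. For a positive definite $\sigma=\sum_js_j^2\kb j$, with $s_j>0$, we use the Wigner--Yanase norm \cite{GI}:
\begin{equation}\label{eq:WY}
\|\Delta\|_\sigma^2=\sum_{j,k}\frac{4|\Delta_{jk}|^2}{(s_j+s_k)^2}.
\end{equation}

\subsection{General QKD Security}

The users have private randomness and an authenticated public channel, whose transcript we call $\pub$. A protocol is \emph{$\epsilon$-secure} if its output is within trace distance $\epsilon$ of the ideal one, in which, unless they abort, the users hold equal uniform keys independent of $E$ and $\pub$. A \emph{collective} attack treats all iterations independently and identically. A \emph{general} attack is unrestricted.

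A two-way channel acts independently on each iteration, though it may keep a memory between the two passes. It is \emph{tolerated} if there are protocols with $L$ iterations that are $o(1)$-secure against general attacks and that, on this channel, output $\Omega(L)$ key bits with probability $1-o(1)$.

We use four known results.

\begin{fact}[\cite{NS}]\label{f:chernoff}
The least error probability in distinguishing equally likely states $\tau_+^{\otimes m}$ and $\tau_-^{\otimes m}$ is at least $q^m2^{-o(m)}$, where $q=\inf_{0\le s\le1}\tr\tau_+^s\tau_-^{1-s}$.
\end{fact}

\begin{fact}[\cite{DW,Renner,TCR}]\label{f:dw}
Fix $\gamma>0$ and a distribution of bits $\alpha,\beta$ and a transcript, with $H(\alpha|\beta,\pub)=h$. Error correction, verification, and privacy amplification on $L$ copies give a protocol with $\Omega(L)$ output bits that aborts with probability $o(1)$ on this distribution. On any input it outputs unequal keys with probability $2^{-\Omega(L)}$. It is $2^{-\Omega(L)}$-secure, uniformly over i.i.d.\ inputs with $S(\alpha|E,\pub)\ge h+\gamma$.
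\end{fact}

\begin{fact}[\cite{CKR}]\label{f:post}
Let a protocol on $(\mathbb C^d)^{\otimes L}$ begin with a public random permutation, and put $g=(L+1)^{d^2-1}$. Its security error on any input is at most $g$ times its error on one fixed input. That input is a mixture of purified i.i.d.\ states, with $E$ holding the purifying systems and one more register of dimension at most $g$.
\end{fact}

\begin{fact}[\cite{HM}]\label{f:definetti}
If permutation invariant states on $(\mathbb C^d)^{\otimes j}$, $j=1,2,\dots$, are each the marginal of the next, then they equal $\int\omega^{\otimes j}d\mu(\omega)$ for one probability measure $\mu$ on density operators.
\end{fact}

\section{OUR PROTOCOL}\label{sec:protocol}

A \emph{filter} consists of integers $n,m$, two functions $f_\pm$ of $n$ of $A$'s records, and two functions $g_\pm$ of $n$ of $B$'s records, all with values in $[0,1]$. Suitable filters are constructed in Section \ref{sec:security}.

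\medskip\noindent\textbf{Public Constants:} a probability $p\in(0,1)$, the expected distribution $P$ of the records, a test tolerance, and a finite list of filters.

\medskip\noindent\textbf{Quantum Communication Stage:} The following is repeated $L$ times, with no announcements.
\begin{enumerate}
\item \textbf{Alice's Preparation:} $A$ sends $\ket0$, $\ket1$, $\ket+$, or $\ket{0_Y}$, chosen uniformly.
\item \textbf{Bob's Operation:} With probability $p$, $B$ applies $\MR$, and his record $y\in\{0,1\}$ is the outcome. Otherwise he applies $\R$ and records $y=R$.
\item \textbf{Alice's Measurement:} $A$ measures in $X$, $Y$, or $Z$, chosen uniformly. Her record $x$ lists the state sent, the basis, and the outcome.
\end{enumerate}

\noindent\textbf{Classical Stage:}
\begin{enumerate}
\item \textbf{Test:} The users publicly permute the iterations at random and split them into equal groups, one for testing and one for each filter. They publish the records of the test group and abort unless the frequencies are close to $P$.
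\item \textbf{Raw Key:} Each other group is cut into blocks of $2m$ segments, with $n$ iterations per segment. For a block with segments $\mathbf x_1,\dots,\mathbf x_{2m}$, $A$ draws a secret uniform $\alpha\in\{+,-\}$ and announces ``accept'' with probability
\[
\prod_{k\le m}f_\alpha(\mathbf x_k)\prod_{k>m}f_{-\alpha}(\mathbf x_k).
\]
$B$ does the same with his own bit $\beta$ and the functions $g_\pm$. If both accept, $\alpha$ and $\beta$ join the raw keys of that group.
\item \textbf{Secret Key:} The users apply Fact \ref{f:dw} to each group, obtaining keys of equal length. They XOR these keys and hash the result to half its length.
\end{enumerate}

This suffices for all symmetric channels. For other channels, $A$ may need one more setting, specified by a unit vector $\ket u\in\mathbb C^2\otimes\mathbb C^2$ and used with a fixed probability. She sends half of $(\ket{00}+\ket{11})/\sqrt2$ and measures the kept and returned qubits with $\{\kb u,I-\kb u\}$.

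\section{SECURITY ANALYSIS}\label{sec:security}

A channel, or a collective attack, is described by unitaries $U_F$ and $U_R$, applied in the forward and reverse passes to the traveling qubit and an ancilla that starts in a state $\ket e$. Define the unnormalized vector
\begin{equation}\label{eq:Psi}
\ket\Psi=\sum_{i,j\in\{0,1\}}\ket i_{A_1}\ket j_B\otimes\big(U_R\kb jU_F\ket{i,e}\big)_{A_2E},
\end{equation}
where $A_2$ is the returned qubit. Put $\Hs_A=\Hs_{A_1}\otimes\Hs_{A_2}$, $\rho=\tr_E\kb\Psi$, and
\[
\sigma(M,N)=\tr_{AB}\big((M\otimes N)\kb\Psi\big),\qquad\ev O=\tr\rho O.
\]
$B$'s Kraus operators are $\kb0$, $\kb1$, and $I=\kb0+\kb1$. By linearity, records $(x,y)$ occur with probability $\ev{M_x\otimes N_y}$ and leave $E$ in the unnormalized state $\sigma(M_x,N_y)$, where
\begin{equation}\label{eq:effects}
N_0=p\kb0,\qquad N_1=p\kb1,\qquad N_R=2(1-p)\kb+,
\end{equation}
and $M_x\propto\kb{\bar\phi}\otimes\kb{\phi'}$ if $A$ sent $\ket\phi$ and found $\ket{\phi'}$. Her additional setting contributes multiples of $\kb u$ and $I-\kb u$.

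Let $\rho_{jk}=\bra j\rho\ket k_B$. The $M_x$ span all Hermitian operators on $\Hs_A$, so the statistics determine exactly the three operators
\[
J_0=\rho_{00},\qquad J_1=\rho_{11},\qquad J_R=\rho_{00}+\rho_{01}+\rho_{10}+\rho_{11}.
\]
These are the Choi matrices of the round trip for $B$'s three records. Our matrix of statistics is
\begin{equation}\label{eq:Gamma}
\Gamma=J_0\otimes\kb0+J_1\otimes\kb1+C\otimes X,\qquad C=\tfrac12(J_R-J_0-J_1)=\tfrac12(\rho_{01}+\rho_{10}).
\end{equation}
Evaluate $\Gamma$ on $\ket v\ket0-\ket u\ket1$. Since $J_0\ge0$, we see that $\Gamma$ has a negative eigenvalue exactly when
\begin{equation}\label{eq:witness}
\bra vJ_0\ket v+\bra uJ_1\ket u<2\re\bra vC\ket u
\end{equation}
for some vector $\ket v$ and unit vector $\ket u$.

\begin{theorem}\label{thm:main}
Consider a two-way qubit channel with matrix $\Gamma$.
\begin{enumerate}
\item[(a)] If \eqref{eq:witness} holds, the channel is tolerated by the protocol of Section \ref{sec:protocol}. If $\ket u=\ket{00}$, the additional setting is not needed.
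\item[(b)] If $\Gamma\ge0$, no protocol with a basic $B$ tolerates the channel. Any such protocol that is $\epsilon$-secure against collective attacks outputs a nonempty key on this channel with probability at most $4\epsilon$.
\end{enumerate}
\end{theorem}

We first reduce part (a) to the case of a known i.i.d.\ attack. We then give a criterion for a filter to exist and construct operators that meet it. After that we prove part (b) and turn to the reordering user.

\subsection{From Known Attacks to General Attacks}

A \emph{source} consists of two finite families of positive semidefinite \emph{effects} $M_x$ and $N_y$ on finite-dimensional spaces, with positive definite sums $M_\Sigma$ and $N_\Sigma$, and an operator $\rho\ge0$ with $\ev{M_\Sigma\otimes N_\Sigma}=1$. $E$ holds a purification $\ket\Psi$, and records arise as above. We do not require $\rho$ to come from \eqref{eq:Psi}. A user's \emph{cone} and \emph{span} are the nonnegative and the real combinations of that user's effects. We restrict $\Hs_E$ to the support of $E$'s marginal, so that $\sigma(M,N)$ is positive definite whenever $M$ and $N$ are.

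Call $\rho$ \emph{distillable} if some finite public discussion on finitely many copies ends with bits $\alpha,\beta$ such that
\[
S(\alpha|E,\pub)>H(\alpha|\beta,\pub).
\]
It is enough that this hold conditioned on a public event of positive probability, since otherwise the users can output constants. The purification can be chosen continuously in $\rho$, so distillability is an open condition.

Under a general attack on $L$ iterations, \eqref{eq:Psi} holds with strings $i,j$ and with $E$'s operations interleaved among the projectors. This gives a vector in $(\Hs_A\otimes\Hs_B)^{\otimes L}\otimes\Hs_E$ on which the effects act as tensor products. Apply $(M_\Sigma\otimes N_\Sigma)^{1/2}$ to each factor of the vector, and conjugate the effects by its inverse. The vector becomes a unit vector and the effects become local POVMs. A general attack is therefore a special case of $E$ distributing an \emph{arbitrary input} state, which the users measure independently.

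\begin{lemma}\label{lem:general}
Fix the effects and a distribution $P$.
\begin{enumerate}
\item[(a)] Let $\mathcal F$ be a compact set of distillable operators with statistics $P$. There is a single protocol on $L$ copies, with $\Omega(L)$ output bits, that aborts with probability $o(1)$ on $\mathcal F$ and is $2^{-\Omega(L)}$-secure on an open set $\mathcal U\supseteq\mathcal F$.
\item[(b)] If every operator with statistics $P$ is distillable, there is such a protocol that is $2^{-\Omega(L)}$-secure on arbitrary inputs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $\rho\in\mathcal F$, choose a discussion that distills it, and let $h$ be its value of $H(\alpha|\beta,\pub)$ under $P$. For some $\gamma>0$ we have $S(\alpha|E,\pub)>h+\gamma$ on an open neighborhood of $\rho$. Finitely many of these neighborhoods cover $\mathcal F$. Let $\mathcal U$ be their union.

Run each of the corresponding discussions on its own group of copies, apply Fact \ref{f:dw} with a common output length, and XOR the keys. Except with exponentially small probability, every group gives equal keys or aborts. For any operator in $\mathcal U$, at least one group gives a secret key. The groups are independent, so the XOR is secret.

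(b) Let $\mathcal F$ be the set of all operators with statistics $P$, and add the random permutation and the test. The complement of $\mathcal U$ is compact, so its statistics are bounded away from $P$. With a small enough tolerance, they pass the test with probability $2^{-\Omega(L)}$. The protocol is now $2^{-\Omega(L)}$-secure on all i.i.d.\ inputs and, by convexity, on their mixtures.

On such a mixture the $\ell$-bit key has smooth min-entropy at least $\ell$, with smoothing parameter $2^{-\Omega(L)}$. The extra register of Fact \ref{f:post} lowers this by at most $2\log g=O(\log L)$. By the leftover hash lemma \cite{Renner}, hashing to $\ell/2$ bits restores an error of $2^{-\Omega(L)}$, which absorbs the factor $g$.
\end{proof}

\subsection{A Criterion for Distillation}

The next lemma applies to any source, and hence also to several copies of one.

\begin{lemma}\label{lem:criterion}
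Let $M,N$ be positive definite operators in the cones of $A$ and $B$, and let $F,G$ lie in their spans. Put $\sigma=\sigma(M,N)$ and $\Delta=\sigma(F,N)+\sigma(M,G)$. If
\begin{equation}\label{eq:criterion}
\|\Delta\|_\sigma^2<4\ev{F\otimes G},
\end{equation}
then the source is distillable by a filter.
\end{lemma}

\begin{proof}
By continuity we may add small multiples of $M_\Sigma$ and $N_\Sigma$ to $M$ and $N$. For small $\varepsilon>0$, the operators $M\pm\varepsilon F$ and $N\pm\varepsilon G$ are then combinations of the effects with positive coefficients. Let $f_\pm$ and $g_\pm$ be these coefficients, scaled into $[0,1]$ by a common constant.

For signs $\alpha,\beta$, put $\sigma_{\alpha\beta}=\sigma(M+\alpha\varepsilon F,N+\beta\varepsilon G)$ and $p_{\alpha\beta}=\tr\sigma_{\alpha\beta}$. Then
\[
\tfrac12(p_{++}+p_{--})=\tr\sigma+\varepsilon^2\ev{F\otimes G},\qquad
\tfrac12(p_{+-}+p_{-+})=\tr\sigma-\varepsilon^2\ev{F\otimes G}.
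\]
Also $\sigma_{\pm\pm}=\sigma\pm\varepsilon\Delta+O(\varepsilon^2)$. The derivative of the square root at $\sigma$ in the direction $\Delta$ has entries $\Delta_{jk}/(s_j+s_k)$, so
$\tr(\sqrt{\sigma_{++}}-\sqrt{\sigma_{--}})^2=\varepsilon^2\|\Delta\|_\sigma^2+o(\varepsilon^2)$. With the AM--GM inequality, this gives
\[
\tr\sqrt{\sigma_{++}}\sqrt{\sigma_{--}}-\sqrt{p_{+-}p_{-+}}
\ \ge\ \varepsilon^2\Big(2\ev{F\otimes G}-\tfrac12\|\Delta\|_\sigma^2\Big)+o(\varepsilon^2).
\]
Fix $\varepsilon$ so that the left side is positive. Then
\[
r:=\frac{p_{+-}p_{-+}}{p_{++}p_{--}}\ <\ q:=\frac{(\tr\sqrt{\sigma_{++}}\sqrt{\sigma_{--}})^2}{p_{++}p_{--}}\ \le\ 1.
\]

When both users accept a block, the state is proportional to
\[
\sum_{\alpha,\beta}\kb{\alpha,\beta}\otimes(\sigma_{\alpha\beta}\otimes\sigma_{-\alpha,-\beta})^{\otimes m}.
\]
Thus $\Pr(\alpha\ne\beta)\le r^m$, and $H(\alpha|\beta)=O(mr^m)$. Given $\alpha=\beta$, the bit $\alpha$ is uniform and $E$ holds $\tau_\alpha^{\otimes m}$, where $\tau_\pm=\sigma_{\pm\pm}\otimes\sigma_{\mp\mp}/(p_{++}p_{--})$. The function $\tr\tau_+^s\tau_-^{1-s}$ is convex and symmetric about $s=1/2$, so its minimum is $q$. Conditional entropy is at least min-entropy, which is at least the error probability of the best guess. Fact \ref{f:chernoff} therefore gives $S(\alpha|E)\ge(1-r^m)q^m2^{-o(m)}$. This exceeds $H(\alpha|\beta)$ for large $m$.
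\end{proof}

To bound the left side of \eqref{eq:criterion}, we use purifications.

\begin{lemma}\label{lem:norm}
Let $\psi,\varphi,\chi\in\Hs_V\otimes\Hs_E$, where $\Hs_V$ is any Hilbert space and $\sigma=\tr_V\kb\psi$ is positive definite. Put
\[
\Delta=\tr_V\big(\ket{\varphi+\chi}\bra\psi+\ket\psi\bra{\varphi+\chi}\big),\qquad
\Xi=i\tr_V\big(\ket\varphi\bra\psi-\ket\psi\bra\varphi\big).
\]
Then $\|\Delta\|_\sigma\le\sqrt{8(\|\varphi\|^2+\|\chi\|^2)}+\|\Xi\|_\sigma$. In particular, $\|\Delta\|_\sigma^2\le8\|\chi\|^2$ if $\varphi=0$.
\end{lemma}

\begin{proof}
Take a Schmidt decomposition $\ket\psi=\sum_ks_k\ket{k}_V\ket k_E$. Let $a_{jk}$ and $b_{jk}$ be the coefficients of $\ket k_V\ket j_E$ in $\varphi$ and $\chi$. Then
\[
\Delta_{jk}=(a_{jk}+b_{jk})s_k+s_j(\bar a_{kj}+\bar b_{kj}),\qquad
\Xi_{jk}=i(a_{jk}s_k-s_j\bar a_{kj}).
\]
With $t=s_k/(s_j+s_k)$ it follows that
\[
\frac{\Delta_{jk}+i(2t-1)\Xi_{jk}}{s_j+s_k}=2t(1-t)(a_{jk}+\bar a_{kj})+t\,b_{jk}+(1-t)\bar b_{kj}.
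\]
Let $z=t(1-t)\in[0,1/4]$. The squares of the four coefficients on the right sum to $8z^2+1-2z\le1$. By Cauchy--Schwarz, the squared modulus of the right side is at most $|a_{jk}|^2+|a_{kj}|^2+|b_{jk}|^2+|b_{kj}|^2$. Multiply by $4$ and sum over $j,k$. The claim follows from $|2t-1|\le1$ and the triangle inequality.
\end{proof}

\subsection{Constructing the Filter}

In what follows, $\varphi$ and $\chi$ describe how the bits of $A$ and $B$ move $E$'s state. The users cannot observe the overlap of these vectors, but Lemma \ref{lem:norm} needs only their lengths, at the price of the term $\|\Xi\|_\sigma$. $A$ makes that term negligible by hiding one random parameter $\theta$ in her acceptance rule for each segment.

\begin{lemma}\label{lem:basic}
Let $B$ have the effects \eqref{eq:effects}. Suppose that $A$'s span contains all Hermitian operators, that her cone contains $\kb u$, and that \eqref{eq:witness} holds. Then $\rho$ is distillable by a filter.
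\end{lemma}

\begin{proof}
\emph{Step 1: one iteration.} For positive definite $M,N$ and arbitrary operators $T_A,T_B$, define
\[
\kappa=\re\ev{T_A\otimes(T_B+T_B^\dagger)}-\ev{T_A^\dagger M^{-1}T_A\otimes N}-\ev{M\otimes T_B^\dagger N^{-1}T_B}.
\]
Take $M=\kb u+\delta M_\Sigma$, $N=\kb0+\delta I$, $T_A=\ket u\bra v$, and $T_B=\ket0\bra1$. Since $M\ge\kb u$, we have $T_A^\dagger M^{-1}T_A\le\kb v$. Likewise $T_B^\dagger N^{-1}T_B\le\kb1$. Hence
\[
\kappa\ge2\re\bra vC\ket u-\bra vJ_0\ket v-\bra uJ_1\ket u-O(\delta).
\]
Fix $\delta>0$ so that $\kappa>0$. Three adjustments now keep $\kappa$ positive.
\begin{itemize}
\item Scale $M$ and $T_A$ by one positive constant so that $\ev{M\otimes N}=1$.
\item With $\mu=\ev{T_A\otimes N}$ and $\nu=\ev{M\otimes T_B}$, replace $T_A$ by $T_A-\mu M$ and $T_B$ by $T_B-\nu N$. This adds $|\mu|^2+|\nu|^2-2\re\mu\re\nu\ge0$ to $\kappa$.
\item Multiply $T_A$ by a phase so that $c:=\ev{T_A\otimes(T_B+T_B^\dagger)}$ is real and positive.
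\end{itemize}
Put $F=T_A+T_A^\dagger$, $D=i(T_A-T_A^\dagger)$, and $G=T_B+T_B^\dagger$. The operator $G=X-2(\re\nu)N$ lies in $B$'s span, and
\begin{equation}\label{eq:means}
\ev{T_A\otimes N}=\ev{F\otimes N}=\ev{D\otimes N}=\ev{M\otimes G}=\ev{D\otimes G}=0,\qquad\ev{F\otimes G}=2c.
\end{equation}

\emph{Step 2: the hidden parameter.} Every effect of $A$ has a positive coefficient in $M$. Therefore $M_\theta=M+\theta D$ is positive definite and lies in her cone for small real $\theta$. Define
\[
\psi_\theta=(M_\theta^{1/2}\otimes N^{1/2})\Psi,\quad
\varphi_\theta=(M_\theta^{-1/2}T_A\otimes N^{1/2})\Psi,\quad
\chi_\theta=(M_\theta^{1/2}\otimes N^{-1/2}T_B)\Psi.
\]
Then $\tr_{AB}\kb{\psi_\theta}=\sigma(M_\theta,N)=:\sigma_\theta$, and
\begin{equation}\label{eq:traces}
\tr_{AB}\ket{\varphi_\theta}\bra{\psi_\theta}=\sigma(T_A,N),\qquad
\tr_{AB}\big(\ket{\chi_\theta}\bra{\psi_\theta}+\ket{\psi_\theta}\bra{\chi_\theta}\big)=\sigma(M_\theta,G).
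\end{equation}
At $\theta=0$ we have $\|\varphi_0\|^2+\|\chi_0\|^2=c-\kappa$. Fix $\theta_0>0$ so small that, for all $|\theta|\le\theta_0$, $M_\theta$ has the properties above and
\begin{equation}\label{eq:lengths}
\|\varphi_\theta\|^2+\|\chi_\theta\|^2\le c-\kappa/2.
\end{equation}
By \eqref{eq:means}, $\psi_\theta$ is a unit vector, $\varphi_\theta$ is orthogonal to it, and $\braket{\psi_\theta|\chi_\theta}$ is purely imaginary. Removing from $\chi_\theta$ its component along $\psi_\theta$ therefore preserves \eqref{eq:traces} and \eqref{eq:lengths}. We assume this has been done.

\emph{Step 3: a segment.} For vectors or operators, write $\Sigma_n(a;b)=\sum_{k=1}^na^{\otimes(k-1)}\otimes b\otimes a^{\otimes(n-k)}$. Let $w(\theta)=\theta_0^{-1/2}\cos(\pi\theta/2\theta_0)$, so that $w^2$ is a probability density on $[-\theta_0,\theta_0]$. We apply Lemma \ref{lem:criterion} to $n$ copies of the source, with
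\[
M'=\int w^2M_\theta^{\otimes n}d\theta,\quad F'=\int w^2\,\Sigma_n(M_\theta;F)\,d\theta,\quad N'=N^{\otimes n},\quad G'=\Sigma_n(N;G).
\]
By \eqref{eq:means}, terms with $F$ and $G$ in different positions have mean zero. Hence
\begin{equation}\label{eq:cov}
4\ev{F'\otimes G'}=8nc.
\end{equation}

Take $\Hs_V=L^2[-\theta_0,\theta_0]\otimes(\Hs_A\otimes\Hs_B)^{\otimes n}$ and
\[
\psi=w\,\psi_\theta^{\otimes n},\qquad\varphi=w\,\Sigma_n(\psi_\theta;\varphi_\theta),\qquad\chi=w\,\Sigma_n(\psi_\theta;\chi_\theta).
\]
By \eqref{eq:traces}, the operators of Lemma \ref{lem:norm} are $\sigma=\sigma(M',N')$ and $\Delta=\sigma(F',N')+\sigma(M',G')$, as required. The $n$ terms in each sum are orthogonal, so $\|\varphi\|^2+\|\chi\|^2\le n(c-\kappa/2)$.

It remains to bound $\Xi$. Since $d\sigma_\theta/d\theta=\sigma(D,N)$, we can integrate by parts, as in the van Trees inequality \cite{GillLevit}:
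\[
\Xi=\int w^2\,\Sigma_n(\sigma_\theta;\sigma(D,N))\,d\theta=\int w^2\frac{d}{d\theta}\sigma_\theta^{\otimes n}\,d\theta=-2\int ww'\,\sigma_\theta^{\otimes n}\,d\theta.
\]
Thus $\Xi=\tr_V(\ket\zeta\bra\psi+\ket\psi\bra\zeta)$ for $\zeta=-w'\psi_\theta^{\otimes n}$, and $\|\zeta\|=\pi/2\theta_0$. The special case of Lemma \ref{lem:norm} gives $\|\Xi\|_\sigma\le\sqrt2\,\pi/\theta_0$ for every $n$. The general case then gives
\[
\|\Delta\|_\sigma\le\sqrt{8n(c-\kappa/2)}+\sqrt2\,\pi/\theta_0.
\]
For large $n$ this is less than $\sqrt{8nc}$. By \eqref{eq:cov}, condition \eqref{eq:criterion} holds.
\end{proof}

Condition \eqref{eq:witness} depends only on the statistics, so Lemmas \ref{lem:basic} and \ref{lem:general}(b) prove Theorem \ref{thm:main}(a). The operator $\kb{00}$ is already in $A$'s cone, since it corresponds to sending and finding $\ket0$.

\subsection{A Matching Attack}\label{sec:attack}

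\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\Gamma\ge0$. Then $\Gamma$ is separable \cite{KCKL}, as the following argument shows. With inverses taken on the support of $J_0$, diagonalize $J_0^{-1/2}CJ_0^{-1/2}=\sum_rc_r\kb r$. Put $\ket{a_r}=J_0^{1/2}\ket r$ and $\ket{b_r}=\ket0+c_r\ket1$. Positivity implies that $C$ is supported within the support of $J_0$ and that $J_1\ge CJ_0^{-1}C$. We have
\[
\Gamma=\sum_r\kb{a_r}\otimes\kb{b_r}+(J_1-CJ_0^{-1}C)\otimes\kb1.
\]
Diagonalizing the last term and extending the list, we obtain a purification $\ket{\Psi'}=\sum_r\ket{a_r}_A\ket{b_r}_B\ket r_E$ of $\Gamma$.

Next we realize $\Psi'$ as a two-way attack. In \eqref{eq:Psi}, the vectors on $A_2E$ with different $j$ are orthogonal, so $\tr_{A_2}\rho_{01}=0$ and $\tr_{A_2}\Gamma=\tr_{A_2}\rho$. Thus $\Psi$ and $\Psi'$ purify the same operator on $A_1B$. After enlarging $\Hs_E$, we have $\Psi'=U\Psi$ for a unitary $U$ on $A_2E$. Let $E$ attack with $(U_F,UU_R)$ and measure $r$ in each iteration. The maps $J_0,J_1,J_R$ are unchanged, so in any protocol the users' data have the same distribution as on the original channel.

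When $B$ applies $\sum_jk_j\kb j$ and $E$ finds $r$, the operator from the sent qubit to the returned qubit is
\[
\Big(\sum_jk_j\braket{j|b_r}\Big)\sum_{i,l}\braket{i,l|a_r}\,\ket l\bra i.
\]
This is a scalar that depends on $B$'s action, times an operator that does not. Fix the transcript and all the outcomes $r$. The probability of a pair of private histories is then a product of a factor for $A$ and a factor for $B$, even if both act adaptively and $A$ has quantum memory. Their keys are therefore independent given $E$'s data.

$E$ samples a guess from the conditional distribution of $B$'s key. It equals $A$'s key exactly as often as $B$'s key does. If a nonempty key is output with probability $p_{acc}$, then $\epsilon$-security gives $p_{acc}-\epsilon\le p_{acc}/2+\epsilon$.
\end{proof}

\subsection{A Reordering User}

Let $\mathcal E_Q(\tau)=\eta\tau+Q\tr(\tau)I$ be the depolarizing channel, where $\eta=1-2Q$ and $0\le Q\le1/2$.

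\begin{theorem}\label{thm:reorder}
Let the two passes be independent copies of $\mathcal E_Q$. If $Q<1/3$, the channel is tolerated by a protocol with a reordering $B$, in which $A$ only prepares and measures single qubits in the $X$, $Y$, and $Z$ bases. If $Q\ge1/3$, it is not tolerated even by two fully quantum users.
\end{theorem}

The second claim is the known entanglement-breaking bound \cite{CLL}. For $Q\ge1/3$, $E$ can implement each pass by a rank-one measurement followed by the preparation of a pure state. The users' keys are then independent given her data, as in Section \ref{sec:attack}.

For the first claim, fix $Q<1/3$, so that $\eta>Q$. One iteration now consists of $k$ \emph{slots}. In each slot $A$ sends a uniformly random Pauli eigenstate and measures in a uniformly random Pauli basis. $B$ picks a uniformly random partial matching from incoming to outgoing slots and forwards the matched qubits. He measures the other incoming qubits in $Z$ and fills the other outgoing slots with random $Z$ states. His record is the matching together with these bits.

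In \eqref{eq:Psi} we replace $\kb j$ by $\ket l\bra j$ and $\ket j_B$ by $\ket j_{B_1}\ket l_{B_2}$, and we sum over $l$ too. A slot then has a \emph{forward half} $A_1B_1$ and a \emph{reverse half} $A_2B_2$. Up to constants, $B$'s effects are products of $Z$ projectors on unmatched qubits and of
\[
(\ket{00}+\ket{11})(\bra{00}+\bra{11})=\tfrac12(I+X\otimes X-Y\otimes Y+Z\otimes Z)
\]
on matched pairs. His span thus contains all products of diagonal operators with operators $X\otimes X-Y\otimes Y$ on disjoint pairs, each pair consisting of one $B_1$ and one $B_2$. The reduction of general attacks to arbitrary inputs applies as before. We scale the effects so that the expected channel is the density operator $\omega_0^{\otimes k}$, where both halves of $\omega_0$ are independently in the state
\[
\tfrac14\big(I+\eta(X\otimes X-Y\otimes Y+Z\otimes Z)\big).
\]
Call an operator \emph{consistent} if it has the statistics of $\omega_0^{\otimes k}$. It then has trace one.

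The users can \emph{ignore} a half slot, which means applying a multiple of $I$ to it. For this, $B$ keeps only iterations in which that half is unmatched, and both users forget their data on it. Likewise $B$ can split an iteration into smaller ones by keeping only matchings that respect a partition. These decisions do not depend on the channel. In particular, an operator is distillable if its marginal on some of the slots is.

Let $\mathcal C$ be the compact set of one-slot states $\omega$ such that $\omega^{\otimes k}$ is consistent for every $k$.

\begin{lemma}\label{lem:reference}
For each $\omega\in\mathcal C$, the source $\omega^{\otimes k}$ is distillable for all large $k$.
\end{lemma}

\begin{proof}
\emph{Step 1: one of the two halves is entangled.} Let $\omega_F$ and $\omega_R$ be the marginals on the two halves, with $A$'s qubit written first. Both give probability $Q/2$ to each of $\ket{01}$ and $\ket{10}$. Let $\Lambda_F$ be the $2\times2$ matrix with entries $\tr\omega_F(W\otimes W')$ for $W,W'\in\{X,Y\}$, and define $\Lambda_R$ in the same way. Forwarding a qubit from one slot to another shows that
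\begin{equation}\label{eq:product}
\Lambda_F\diag(1,-1)\Lambda_R^{\mathsf T}=\eta^2\diag(1,-1).
\end{equation}
So both matrices are invertible, and one has determinant at least $\eta^2$ in absolute value. The two halves play symmetric roles in the source, so assume it is $\Lambda_F$. The same experiment with $I$ on $A_2$ gives zero correlations. As $\Lambda_F$ is invertible, this means that $\tr\omega_R(I\otimes X)=\tr\omega_R(I\otimes Y)=0$.

Let $T=\ket0\bra1=(X+iY)/2$, $\lambda_1=\tr\omega_F(T\otimes T)$, and $\lambda_2=\tr\omega_F(T\otimes T^\dagger)$. Expanding gives $|\lambda_1|^2-|\lambda_2|^2=-\frac14\det\Lambda_F$. Positivity gives $|\lambda_2|\le Q/2<\eta/2$. The determinant must therefore be negative, and $|\lambda_1|\ge\eta/2$.

\emph{Step 2: an ideal filter.} We compare the $n$th powers of this coherence and of the error rate, as one does for bilateral parity checks \cite{GLo,Shi}. On the forward halves of $n$ slots, take
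\[
M=N=(\kb0+\delta I)^{\otimes n},\qquad F=zT^{\otimes n}+\bar z\,T^{\dagger\otimes n},\qquad G=T^{\otimes n}+T^{\dagger\otimes n},
\]
where $|z|=1$ and $z\lambda_1^n>0$. The reverse halves are ignored. Then
\[
4\ev{F\otimes G}=8\re\big(z\lambda_1^n+z\lambda_2^n\big)\ge8\cdot2^{-n}(\eta^n-Q^n).
\]
Apply Lemma \ref{lem:norm} with $\psi=(M^{1/2}\otimes N^{1/2})\Psi$, $\varphi=0$, and
\[
\chi=\big(zM^{-1/2}T^{\otimes n}\otimes N^{1/2}\big)\Psi+\big(M^{1/2}\otimes N^{-1/2}T^{\otimes n}\big)\Psi.
\]
As $\delta\to0$, each of these two terms has squared length tending to $(Q/2)^n$, so $8\|\chi\|^2\le32(Q/2)^n+o(1)$. Fix $n$ with $\eta^n>5Q^n$, and then fix a small $\delta$. We obtain
\begin{equation}\label{eq:ideal}
8\|\chi\|^2<4\ev{F\otimes G}.
\end{equation}
This would suffice if $G$ were in $B$'s span.

\emph{Step 3: simulating $G$.} We use reverse halves of further slots as a phase reference (compare \cite{BRS}), ignoring their forward halves. A \emph{reference} consists of two reverse halves. On it we extend both $M$ and $F$ by the factor $(I+X/2)\otimes(I+Y/2)$, and $N$ by the identity. These factors are positive definite, lie in the cones, and have mean one. Under this weighting, the mean of $(X,Y)$ on $B$'s $s$th reference qubit is half of row $s$ of $\Lambda_R$.

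These two rows are linearly independent. Pair one forward qubit with each of the two reference qubits, and consider the two operators $X\otimes X-Y\otimes Y$. For each $W\in\{X,Y\}$, some real combination of them reduces to $W$ when the reference is averaged out.

Give each of the $n$ forward qubits $h$ references of its own, and take the arithmetic mean of this combination over them. The result lies in $B$'s span and has the form
\[
\widetilde W=W+X\otimes O+Y\otimes O'.
\]
Here $O$ and $O'$ are each the arithmetic mean of $h$ independent bounded observables of mean zero, so their second moments are $O(1/h)$.

The operator $G$ is a real combination of tensor products of $X$ and $Y$. Replace every factor $W$ by $\widetilde W$ to obtain $\widetilde G$. Different factors use disjoint qubits, so $\widetilde G$ is in $B$'s span. The difference $\widetilde G-G$ is a sum of a fixed number of product terms, each containing at least one factor $O$ or $O'$. Hence $\ev{F\otimes\widetilde G}=\ev{F\otimes G}$, and
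\[
\chi'=\tfrac12\big(M^{1/2}\otimes N^{-1/2}(\widetilde G-G)\big)\Psi
\]
has $\|\chi'\|^2=O(1/h)$. Lemma \ref{lem:norm} gives $\|\sigma(F,N)+\sigma(M,\widetilde G)\|_\sigma^2\le8\|\chi+\chi'\|^2$. By \eqref{eq:ideal}, Lemma \ref{lem:criterion} applies for large $h$.
\end{proof}

It remains to allow $E$ to correlate the slots within an iteration.

\begin{lemma}\label{lem:block}
For some $k$, every consistent operator on $k$ slots is distillable.
\end{lemma}

\begin{proof}
The sets $\{\omega\in\mathcal C:\omega^{\otimes k}\text{ is distillable}\}$ are open in $\mathcal C$, increase with $k$, and cover $\mathcal C$. So one value $k_0$ serves for all of $\mathcal C$. Apply Lemma \ref{lem:general}(a) to $\{\omega^{\otimes k_0}:\omega\in\mathcal C\}$, keeping the first key bit and outputting $0$ on abort. This gives a number $K$ and a single discussion on $K$ slots such that
\begin{equation}\label{eq:goodbit}
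S(\alpha|E,\pub)>3/4,\qquad H(\alpha|\beta,\pub)<1/4
\end{equation}
on every $\omega^{\otimes K}$ with $\omega\in\mathcal C$. Here and below we condition on $B$'s matching having the required form.

Suppose that for every $k$ some consistent $\omega^{(k)}$ is not distillable. The users can publicly relabel the slots at random, so the average of $\omega^{(k)}$ over slot permutations is not distillable either. We may thus assume that $\omega^{(k)}$ is permutation invariant. Pass to a subsequence along which the marginal on $j$ slots converges for every $j$. By Fact \ref{f:definetti}, the limits are $\int\omega^{\otimes j}d\mu$, and they are consistent.

Let $O=M_x\otimes N_y$ be a product of effects on $j$ slots. Then $O\otimes O$ is proportional to such a product on $2j$ slots. So under $\mu$, the variable $\tr\omega^{\otimes j}O$ has mean $\tr\omega_0^{\otimes j}O$ and variance zero. There are countably many such $O$, hence $\mu(\mathcal C)=1$.

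On $\int\omega^{\otimes(K+K')}d\mu$, let the users run the discussion above on $K$ slots and ignore the rest. Imagine that a referee performs tomography on the ignored slots and gets an estimate $\hat\omega\in\mathcal C$, whose mean error tends to zero as $K'\to\infty$. This does not change the joint state of the other slots and $E$. Given $\hat\omega$, the first $K$ slots are in a consistent state whose expected distance from $\hat\omega^{\otimes K}$ tends to zero. Giving $E$ the estimate and a full purification of that state can only lower her entropy. By \eqref{eq:goodbit} and uniform continuity, $S(\alpha|E,\pub)>1/2$ for large $K'$, while $H(\alpha|\beta,\pub)<1/4$ still holds.

So this mixture is distillable. By openness, so is the marginal of $\omega^{(k)}$ on $K+K'$ slots for some $k$, and hence so is $\omega^{(k)}$. This is a contradiction.
\end{proof}

Theorem \ref{thm:reorder} now follows from Lemmas \ref{lem:block} and \ref{lem:general}(b).

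\subsection{Summary}

To apply Theorem \ref{thm:main}, reconstruct $J_0$, $J_1$, and $J_R$ from the matched and mismatched statistics, and form $\Gamma$ by \eqref{eq:Gamma}. An eigenvector with negative eigenvalue supplies the vectors $\ket u$ and $\ket v$ from which the filters are built. If there is none, a basic $B$ cannot obtain a key.

\section{EVALUATION}\label{sec:eval}

We evaluate $\Gamma$ on the symmetric channels of \cite{AK}. When $B$ measures, the $Z$ error rate is $Q_F$ in the forward pass, and it is $Q_R$ in the reverse pass whatever happened before. When he reflects, the error rate is $Q_X$ in both $X$ and $Y$. All three rates are at most $1/2$, and outcomes in mismatched bases are uniform.

\begin{corollary}\label{cor:sym}
If $1-2Q_X>2Q_FQ_R$, every symmetric channel with these parameters is tolerated using only the states and measurements of $\MTHREE$. Otherwise, some symmetric channel with these parameters is not tolerated by any protocol with a basic $B$. For the parameters of two independent depolarizing passes, that channel may be taken to be the depolarizing one.
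\end{corollary}

\begin{proof}
Take $\ket u=\ket{00}$ and $\ket v=\ket{11}$. Each of $\bra vJ_0\ket v$ and $\bra uJ_1\ket u$ is the probability of an error in both passes, namely $Q_FQ_R$. For a map $\mathcal E$ with Choi matrix $J$,
\[
\re\bra{11}J\ket{00}=\tfrac14\big(\tr X\mathcal E(X)+\tr Y\mathcal E(Y)\big).
\]
Substitute $X=2\kb+-\kb0-\kb1$ and $Y=2\kb{0_Y}-\kb0-\kb1$ as inputs. The right side is $0$ for $J_0$ and $J_1$, and it is $\lambda:=1-2Q_X$ for $J_R$. So \eqref{eq:witness} reads $2Q_FQ_R<\lambda$.

For the converse, consider the channel that measures in $Z$ in each pass and flips the result with probability $Q_F$ or $Q_R$. It has diagonal $J_0,J_1$ and $\rho=J_0\otimes\kb0+J_1\otimes\kb1$. Put
\[
\Gamma=\rho+\tfrac\lambda2\big(\ket{00}\bra{11}+\ket{11}\bra{00}\big)\otimes X.
\]
Apart from its diagonal, $\Gamma$ has two $2\times2$ blocks with off-diagonal entry $\lambda/2$. Their diagonal entries are $Q_FQ_R$ in one block and $(1-Q_F)(1-Q_R)$ in the other. Hence $\Gamma\ge0$ when $\lambda\le2Q_FQ_R$. Since $\tr_{A_2}\Gamma=\tr_{A_2}\rho$, the argument of Section \ref{sec:attack} realizes $\Gamma$ as a channel. It has the required parameters, and Theorem \ref{thm:main}(b) applies to it. Two independent depolarizing passes have this same matrix $\Gamma$, with $\lambda=(1-2Q_F)(1-2Q_R)$.
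\end{proof}

Set $Q_F=Q_R=Q$. On the independent channel the condition is $(1-2Q)^2>2Q^2$, or $Q<1-1/\sqrt2$. On the dependent channel it is $1-2Q>2Q^2$, or $Q<(\sqrt3-1)/2$. Table \ref{tbl:noise} lists the results.

The dependent model does not specify the $Z$ error rate of reflected qubits. Our threshold is the largest that holds for all values of that rate, and Theorem \ref{thm:main} decides each particular value. Dependent channels exist for every $Q\le1/2$: add $\lambda\ket{00}\bra{11}\otimes\ket0\bra1$ and its adjoint to the operator $\rho$ above. This preserves $\tr_{A_2}\rho$, and it preserves positivity because $1-2Q\le(1-Q)^2$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Protocol & Independent & Dependent\\
\hline
This work, basic $B$ & $1-1/\sqrt2\approx29.29\%$ & $(\sqrt3-1)/2\approx36.60\%$\\
This work, reordering $B$ & $1/3\approx33.33\%$ & at least $36.60\%$\\
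\hline
$\MTHREE$ \cite{AK} & $17.8\%$ & $26.0\%$\\
$\MTWO$ \cite{AK} & $12.5\%$ & $16.4\%$\\
Original SQKD \cite{BKM,Kmis} & $7.9\%$ & $11\%$\\
\hline
High-dimensional SQKD \cite{IKhigh} & \multicolumn{2}{c|}{up to $30\%$ as the dimension grows}\\
Six-state BB84 with CAD \cite{Chau} & \multicolumn{2}{c|}{$27.6\%$}\\
\hline
\end{tabular}
\caption{Noise tolerances. The three values given in closed form are optimal.}\label{tbl:noise}
\end{table}

\subsection{Comparison to BB84 with CAD}

The tolerances of \cite{AK} fall short of the $27.6\%$ that six-state BB84 attains with CAD \cite{Chau}. That value was recently proved optimal for classical processing of sifted six-state data \cite{Sun,Mishra,Shi}. All of our thresholds exceed it. This is consistent with those converses, which concern data whose bases have been announced. Our users announce their settings only in the test.

On the independent channel, a reflected qubit passes through a depolarizing channel with parameter $\eta^2$. This round trip is entanglement breaking once $\eta^2\le1/3$, which happens at $Q\approx21.1\%$. A key can thus be distilled even when $A$ cannot send entanglement to herself through $B$. On the dependent channel the threshold can exceed $1/3$ because the two passes share a memory.

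\section{CHANNEL LOSS}\label{sec:loss}

Suppose that each pass also replaces the qubit by a vacuum with probability $p_l<1$, independently of its state. There are no dark counts, and $B$ resends a vacuum when he measures one.

\begin{corollary}
If the channel without loss satisfies \eqref{eq:witness}, then it is tolerated with a basic $B$ for every $p_l<1$.
\end{corollary}

\begin{proof}
Add a basis state $\ket{vac}$ to $\Hs_B$ and $\Hs_{A_2}$ in \eqref{eq:Psi}. Both users gain effects for finding a vacuum, and $N_R$ becomes proportional to the projector onto $\ket0+\ket1+\ket{vac}$. Let $\Pi$ project $A_2$ onto the qubit states. $A$ announces whether a qubit came back, and the users keep only the iterations in which one did.

The expected statistics give $\ev{\Pi\otimes\kb{vac}}=0$. So for every source with these statistics, $\Pi\ket\Psi$ has no component along $\ket{vac}_B$. The kept iterations therefore form a source with the effects \eqref{eq:effects}, whose matrix $\Gamma$ is a positive multiple of the one without loss. It is distillable by Lemma \ref{lem:basic}, and Lemma \ref{lem:general}(b) completes the proof.
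\end{proof}

\section{CLOSING REMARKS}

A user who can only reflect, or measure and resend, obtains a key from exactly those two-way qubit channels for which $\Gamma$ has a negative eigenvalue. This raises the tolerances of \cite{AK} from $17.8\%$ and $26.0\%$ to the optimal $29.29\%$ and $36.60\%$, and extends their security to general attacks. On independent depolarizing channels, the cost of being a basic classical user is the interval from $29.29\%$ to $1/3$. Preparing and reordering qubits removes that cost.

Several questions remain. We have not found the best key rate below the thresholds, and our compactness arguments give no finite-key bounds. Lemma \ref{lem:basic} uses $A$'s $Y$ basis to implement the hidden parameter, so it does not settle the threshold of the two-basis mode of \cite{AK}. We also do not know an analogue of Theorem \ref{thm:main} for higher-dimensional carriers, or for a reordering user on arbitrary channels.

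\end{document}
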